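\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{{\mathcal M}}

\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative Johnson-Schechtman inequalities]{A short proof of the noncommutative Johnson-Schechtman inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao, Sukochev and Zanin extended the Johnson-Schechtman inequalities to noncommutative independent random variables. We derive their theorem, in full generality, from a single pointwise estimate for the singular value function of a sum. The proof uses one truncation, the Golden-Thompson inequality and Hardy's inequalities. Their Khinchine and modular inequalities for mean zero variables follow in the same way.
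\end{abstract}

\maketitle

\section{Introduction}

Rosenthal's inequality \cite{R} says that, for $2\leq p<\infty,$ independent mean zero random variables $f_k\in L_p(0,1)$ satisfy
$$\Big\|\sum_kf_k\Big\|_p\approx_p\Big(\sum_k\|f_k\|_p^p\Big)^{\frac1p}+\Big(\sum_k\|f_k\|_2^2\Big)^{\frac12}.$$
The right hand side is a norm of the disjoint sum of the $f_k.$ Johnson and Schechtman \cite{JS} showed that the same principle holds in every symmetric space $E$ on $(0,1)$ which contains some $L_p,$ $p<\infty$: the norm of the sum in $E$ is equivalent to the norm of the disjoint sum in a space $Z_E^2$ on $(0,\infty).$ The Kruglov operator later led to sharp conditions on $E$ \cite{AS,ASZ}. For freely independent variables, see \cite{SZ,CR}.

Junge and Xu \cite{JX} proved Rosenthal's inequality under a notion of independence which includes both the classical and the free one. In that setting, Jiao, Sukochev and Zanin obtained the following result \cite[Theorem 1.2]{JSZ}. The notation is explained in Section \ref{prelim section}.

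\begin{thm}\label{js thm} Let $E$ be a symmetric Banach function space on $(0,1).$ Let $x_k\in E(\M),$ $k\geq0,$ be independent mean zero random variables in a noncommutative probability space $(\M,\tau),$ and put
$$S=\sum_{k\geq0}x_k,\qquad X=\sum_{k\geq0}x_k\otimes e_k.$$
\begin{enumerate}[{\rm (i)}]
\item\label{jsa} If $E\in{\rm Int}(L_1,L_q),$ $1\leq q<\infty,$ then $\|S\|_{E(\M)}\lesssim_E\|X\|_{Z_E^2}.$
\item\label{jsb} If $E\in{\rm Int}(L_p,L_\infty),$ $1<p\leq\infty,$ then $\|X\|_{Z_E^2}\lesssim_E\|S\|_{E(\M)}.$
\item\label{jsc} If $E\in{\rm Int}(L_p,L_q),$ $1<p\leq q<\infty,$ then $\|S\|_{E(\M)}\approx_E\|X\|_{Z_E^2}.$
\end{enumerate}
\end{thm}

As in \cite{JSZ}, the series $S$ is summed in $L_1(\M).$ In \eqref{jsa}, its convergence for $X\in Z_E^2$ is part of the assertion.

The proof in \cite{JSZ} introduces random signs, applies Lust-Piquard's noncommutative Khinchine inequality \cite{LP}, and obtains an estimate in $L_{2^N}$ by induction on $N.$ An operator built from conditional expectations, and its adjoint, are then interpolated by means of two lemmas which rest on the noncommutative interpolation theorem of \cite{DDP}. A shorter interpolation argument, valid for all martingale differences, is given in \cite{JSZZ}, but it covers only $q\leq2$ in \eqref{jsa} and $p\geq2$ in \eqref{jsb}.

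Our aim is to prove Theorem \ref{js thm} with no Khinchine, Rosenthal or martingale inequality, and with no interpolation of noncommutative spaces. We compare singular value functions directly. For $0<t<1,$ set
\begin{equation}\label{F def}
F_X(t)=\mu(t,X)+\|X\|_{L_1+L_2},
\end{equation}
and consider the Hardy operators
\begin{equation}\label{hardy def}
(Cg)(t)=\frac1t\int_0^tg(s)\,ds,\qquad (Dg)(t)=\int_{t/4}^1g(s)\frac{ds}s.
\end{equation}
The following statement involves no space $E.$

\begin{thm}\label{pointwise thm} Let $x_k\in L_1(\M),$ $k\geq0,$ be independent mean zero random variables, and let $S$ and $X$ be as above.
\begin{enumerate}[{\rm (i)}]
\item\label{pwa} If $\|X\|_{L_1+L_2}<\infty,$ then $S$ converges in $L_1(\M)$ and $\mu(S)\leq10\,DF_X.$
\item\label{pwb} If $S$ converges in $L_1(\M),$ then $F_X\leq160\,C^2\mu(S).$
\end{enumerate}
\end{thm}

Theorem \ref{js thm} follows by taking norms. Both theorems are proved in Section \ref{js section} from the three lemmas of Section \ref{lemma section}. To bound $\mu(4t,S),$ we truncate the summands at the height $\mu(3t,X).$ The large parts live on a projection of trace at most $3t$ and can be discarded. The small parts are controlled by one exponential moment. This gives the upper estimate, and the lower estimate is its dual.

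The same truncation handles the square function. In Section \ref{kh section} we thus also recover \cite[Theorem 1.4 and Theorem 1.6 (ii), (iii)]{JSZ}.

\begin{cor}\label{kh cor} Let $x_k,$ $S$ and $X$ be as in Theorem \ref{pointwise thm}, let $Q=(\sum_{k\geq0}x_k^2)^{1/2},$ and let $1<p\leq q<\infty.$
\begin{enumerate}[{\rm (i)}]
\item\label{kha} If $E\in{\rm Int}(L_p,L_q)$ is a symmetric space, then $\|S\|_{E(\M)}\approx_E\|Q\|_{E(\M)}.$
\item\label{khb} If $\Phi$ is a $p$-convex and $q$-concave Orlicz function, then
$$\tau(\Phi(|S|))\approx_\Phi\tau(\Phi(Q))\approx_\Phi\int_0^1\Phi(\mu(t,X))\,dt+\Phi(\|X\|_{L_1+L_2}).$$
\end{enumerate}
\end{cor}

Several ingredients come from earlier work. Lemma \ref{exp lemma} is the Golden-Thompson argument of Ahlswede and Winter \cite{AW}, as used by Junge and Zeng \cite{JZ} for the noncommutative Bennett inequality. Truncation at a quantile of the disjoint sum is a classical device; see in particular Hitczenko and Montgomery-Smith \cite{HM}. Exponential bounds enter commutative disjointification through Prokhorov's inequality in \cite{ASZ}. They are combined with dyadic truncations in the recent proof of the sharp noncommutative Burkholder inequality in $L_p$ \cite{JOWZ}. Estimates of singular value functions by Hardy operators were obtained for noncommutative martingales in \cite{JSWZ}, by extrapolation from $L_p$-inequalities. The lower estimate is deduced from the upper one by duality in \cite{JSZ} as well. Our contribution is the pointwise bound of Lemma \ref{upper lemma} and the observation that it gives the whole theorem.

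\section{Preliminaries}\label{prelim section}

\subsection{Singular values and symmetric spaces}

Throughout, $\M$ is a von Neumann algebra with a faithful normal tracial state $\tau.$ A random variable is a self-adjoint $\tau$-measurable operator. The singular value function of a measurable operator $a$ is
$$\mu(t,a)=\inf\{r\geq0:\ \tau(e_{(r,\infty)}(|a|))\leq t\}.$$
It is decreasing and equimeasurable with $|a|.$ In particular, $\mu(t,a)=0$ if the support of $a$ has trace at most $t.$ We use three standard facts, valid for every semifinite trace \cite[Lemma 2.5, Theorem 4.2, Lemma 3.4]{FK}:
\begin{gather}
\mu(s+t,a+b)\leq\mu(s,a)+\mu(t,b),\label{mu sum}\\
|\tau(ab)|\leq\int_0^\infty\mu(t,a)\mu(t,b)\,dt,\label{mu product}\\
\mu(t,a)\leq\liminf_n\mu(t,a_n)\quad\mbox{if $a_n\to a$ in measure}.\label{mu limit}
\end{gather}

A Banach function space $E$ on $(0,1)$ is symmetric if $g\in E$ and $\mu(f)\leq\mu(g)$ imply $f\in E$ and $\|f\|_E\leq\|g\|_E.$ The space $E(\M)$ consists of all $a$ with $\mu(a)\in E,$ and $\|a\|_{E(\M)}=\|\mu(a)\|_E.$ The symbols $\lesssim_E$ and $\approx_E$ denote one-sided and two-sided inequalities with constants depending only on $E.$

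\subsection{Disjoint sums and the space $Z_E^2$}

To sequences $\{x_k\},$ $\{y_k\},$ $\{u_k\}$ we attach the disjoint sums $X,$ $Y,$ $U.$ Thus $X=\sum_kx_k\otimes e_k$ is affiliated with $\M\bar\otimes\ell_\infty,$ where $e_k$ are the unit vectors of $\ell_\infty,$ and
$$\mu(t,X)=\inf\Big\{r\geq0:\ \sum_k\tau(e_{(r,\infty)}(|x_k|))\leq t\Big\},\quad t>0.$$
Norms of $X$ are the norms of $\mu(X)$ on $(0,\infty).$ If $\mu(t,X)\to0$ as $t\to\infty,$ then
\begin{equation}\label{equimeasurable}
\sum_k\tau(\psi(|x_k|))=\int_0^\infty\psi(\mu(s,X))\,ds
\end{equation}
for every Borel function $\psi\geq0$ with $\psi(0)=0.$ By definition,
$$\|X\|_{Z_E^2}=\|\mu(X)\chi_{(0,1)}\|_E+\|X\|_{L_1+L_2}.$$
Hence the function \eqref{F def} satisfies
\begin{equation}\label{F norm}
\|F_X\|_E\approx_E\|X\|_{Z_E^2}.
\end{equation}

Let $f=\mu(X).$ The duality between $L_1+L_2$ and $L_\infty\cap L_2$ gives
\begin{equation}\label{duality}
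\|X\|_{L_1+L_2}=\sup\Big\{\int_0^\infty fw:\ 0\leq w\leq1,\ \|w\|_2\leq1\Big\},
\end{equation}
where both sides may be infinite. Writing $\beta$ for this quantity, we have
\begin{equation}\label{head tail}
f(1)\leq\int_0^1f\leq\beta,\qquad\int_1^\infty f^2\leq\beta^2.
\end{equation}
For the first estimate take $w=\chi_{(0,1)}.$ For the second, note that $v=f\chi_{(1,N)}$ satisfies $\|v\|_2^2=\int fv\leq\beta\max\{\beta,\|v\|_2\},$ and let $N\to\infty.$

\subsection{Hardy operators}\label{hardy subsection}

We write $E\in{\rm Int}(L_p,L_q),$ $p\leq q,$ if $L_q\subset E\subset L_p$ and every linear operator bounded on $L_p(0,1)$ and on $L_q(0,1)$ is bounded on $E.$ By Hardy's inequalities \cite[Chapter 3, Lemma 3.9]{BS}, the operator $C$ in \eqref{hardy def} is bounded on $L_r(0,1)$ for $1<r\leq\infty,$ and $D$ is bounded on $L_r(0,1)$ for $1\leq r<\infty.$ These are the only operators to which we apply the interpolation hypothesis.

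\subsection{Independence and the Golden-Thompson inequality}

\begin{defi}[\cite{JX}] Let $\M_k$ be the unital von Neumann algebra generated by a random variable $x_k.$ The $x_k$ are independent if $\tau(ab)=\tau(a)\tau(b)$ for every $k,$ every $a\in\M_k$ and every $b$ in the von Neumann algebra generated by the $\M_j,$ $j\neq k.$
\end{defi}

By continuity, the identity extends to $a\in L_1(\M_k).$ Real Borel functions of independent random variables are again independent.

The Golden-Thompson inequality (see \cite{Ru}) states that
\begin{equation}\label{GT}
\tau(e^{a+b})\leq\tau(e^ae^b)\quad\mbox{for self-adjoint }a,b\in\M.
\end{equation}
We recall the usual proof. For positive $c,d\in\M,$ H\"older's inequality gives
$$\tau((cd)^{2m})\leq\|cd\|_{2m}^{2m}=\tau((c^2d^2)^m),\quad m\geq1.$$
Iterating, we get $\tau((e^{a/m}e^{b/m})^m)\leq\tau(e^ae^b)$ for $m=2^j.$ It remains to use Lie's formula, by which $(e^{a/m}e^{b/m})^m\to e^{a+b}$ in norm.

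\section{Distributional lemmas}\label{lemma section}

All sequences in this section are finite. Put $\varphi(r)=e^r-1-r.$ This function increases on $[0,\infty),$ and $\varphi(r)\leq\varphi(|r|)$ for all real $r.$ Also, $\varphi(r)\leq r^2$ for $0\leq r\leq1.$

\begin{lem}\label{exp lemma} Let $y_0,\dots,y_n\in\M$ be independent random variables such that $\sum_k\tau(\varphi(|y_k|))\leq3.$ Then $y=\sum_k(y_k-\tau(y_k))$ satisfies
$$\mu(t,y)\leq4+\log\frac1t,\quad0<t<1.$$
\end{lem}
\begin{proof} Using \eqref{GT} and independence to split off one summand at a time, we obtain
$$\tau\big(e^{\sum_ky_k}\big)\leq\prod_k\tau(e^{y_k})=\prod_k\big(1+\tau(y_k)+\tau(\varphi(y_k))\big)\leq e^{\sum_k\tau(y_k)+3}.$$
Thus $\tau(e^y)\leq e^3,$ and likewise $\tau(e^{-y})\leq e^3.$ Therefore,
$$te^{\mu(t,y)}\leq\tau(e^{|y|})\leq2e^3\leq e^4.\qedhere$$
\end{proof}

The next lemma is the main step.

\begin{lem}\label{upper lemma} If $x_0,\dots,x_n\in L_1(\M)$ are independent random variables, then
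$$\mu\Big(\sum_k(x_k-\tau(x_k))\Big)\leq10\,DF_X\quad\mbox{on }(0,1).$$
\end{lem}
\begin{proof} Fix $0<t<\frac14,$ and put $\ell=\log\frac1t$ and $f=\mu(X).$ We may assume that $X\neq0$ and, by homogeneity, that
\begin{equation}\label{normalisation}
(DF_X)(4t)=\int_t^1f(s)\frac{ds}s+\ell\,\|X\|_{L_1+L_2}=\frac\ell2.
\end{equation}
We must show that the left hand side in the lemma is at most $5\ell$ at the point $4t.$

By \eqref{normalisation}, the estimates \eqref{head tail} hold with $\beta\leq\frac12.$ If $3t\leq s<1,$ then $\log\frac st\geq1.$ Since $f$ decreases, \eqref{normalisation} gives
$$2f(s)\log\frac st\leq\ell=\log\frac st+\log\frac1s\leq\log\frac st\cdot\log\frac es.$$
That is,
\begin{equation}\label{log bound}
f(s)\leq\frac12\log\frac es,\quad3t\leq s<1.
\end{equation}

Now set $a=f(3t)$ and split
$$x_k=y_k+z_k,\qquad y_k=x_ke_{[0,a]}(|x_k|),\qquad z_k=x_ke_{(a,\infty)}(|x_k|).$$
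The traces of the supports of the $z_k$ add up to at most $3t,$ so the supremum of these supports has trace at most $3t.$ Hence
\begin{equation}\label{large part}
\mu\Big(3t,\sum_kz_k\Big)=0,\qquad\sum_k|\tau(z_k)|\leq\int_0^{3t}f\leq\frac12.
\end{equation}
Next, $\mu(Y)\leq\min\{f,a\}.$ By \eqref{log bound}, we have $\mu(s,Y)\leq\frac12\log\frac es$ for all $0<s<1,$ while $\mu(s,Y)\leq f(s)\leq\frac12$ for $s\geq1.$ By \eqref{equimeasurable},
\begin{equation}\label{small part}
\sum_k\tau(\varphi(|y_k|))\leq\int_0^1\Big(\sqrt{\frac es}-1\Big)ds+\int_1^\infty f^2\leq2\sqrt e-1+\frac14<3.
\end{equation}
So Lemma \ref{exp lemma} applies to the $y_k.$ Together with \eqref{mu sum} and \eqref{large part}, it yields
$$\mu\Big(4t,\sum_k(x_k-\tau(x_k))\Big)\leq\mu\Big(t,\sum_k(y_k-\tau(y_k))\Big)+\frac12\leq\ell+\frac92\leq5\ell,$$
because $\ell>\log4>\frac98.$
\end{proof}

The last lemma dualises estimates of this form. It does not use independence.

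\begin{lem}\label{dual lemma} Let $x_0,\dots,x_n\in L_1(\M)$ be random variables and let $0\leq g\in L_1(0,1)$ be decreasing. Suppose that
\begin{equation}\label{pairing}
\sum_k\tau(x_ku_k)\leq\int_0^1g\cdot DF_U
\end{equation}
for all self-adjoint $u_k\in\M_k,$ $0\leq k\leq n.$ Then $F_X\leq16\,C^2g.$
\end{lem}
\begin{proof} Put $f=\mu(X)$ and $h=Cg,$ and fix $0<t<1.$ The function $h$ is decreasing, and $f$ vanishes outside $(0,n+1).$

Let $0\leq w\leq1$ and $\|w\|_2\leq1.$ On $(0,n+1),$ the conditional expectation of $w$ given $f$ has the form $\psi(f)$ with a Borel function $0\leq\psi\leq1.$ Set $u_k={\rm sgn}(x_k)\psi(|x_k|).$ By \eqref{equimeasurable},
$$\sum_k\tau(x_ku_k)=\int_0^\infty fw,\qquad\|U\|_\infty\leq1,\qquad\|U\|_2\leq1,\qquad\|U\|_1\leq\|w\|_1.$$
In particular, $0\leq F_U\leq2$ and $\int_0^1F_U\leq2\|w\|_1.$ By \eqref{pairing}, Fubini's theorem and the monotonicity of $g,$
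\begin{equation}\label{tested}
\int_0^\infty fw\leq\int_0^1F_U(s)\Big(\frac1s\int_0^{\min\{4s,1\}}g\Big)ds\leq4\int_0^1F_Uh.
\end{equation}
Taking the supremum over $w$ and using \eqref{duality}, we get
$$\|X\|_{L_1+L_2}\leq8\int_0^1h\leq8\,(Ch)(t).$$
For $w=\chi_{(0,t)},$ we have $0\leq F_U\leq2$ and $\int_0^1F_U\leq2t.$ Since $h$ decreases, it follows that $\int_0^1F_Uh\leq2\int_0^th.$ Now \eqref{tested} gives
$$f(t)\leq\frac1t\int_0^tf\leq8\,(Ch)(t).$$
Adding the last two displays proves the lemma.
\end{proof}

\section{Johnson-Schechtman inequalities}\label{js section}

Below, $X_n=\sum_{k\leq n}x_k\otimes e_k.$ We have $\mu(X_n)\uparrow\mu(X)$ and hence, by \eqref{duality}, $F_{X_n}\uparrow F_X.$

\begin{proof}[Proof of Theorem \ref{pointwise thm}] \eqref{pwa} Split $x_k=y_k+z_k$ as in Lemma \ref{upper lemma}, but at the height $a=\mu(1,X).$ By \eqref{equimeasurable} and \eqref{head tail},
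\begin{equation}\label{summable}
\sum_k\|y_k\|_2^2<\infty,\qquad\sum_k\|z_k\|_1<\infty.
\end{equation}
We have $x_k=(y_k-\tau(y_k))+(z_k-\tau(z_k)),$ and the elements $y_k-\tau(y_k)$ are orthogonal in $L_2(\M).$ So $S$ converges in $L_1(\M).$ Lemma \ref{upper lemma} gives
$$\mu\Big(\sum_{k\leq n}x_k\Big)\leq10\,DF_{X_n}\leq10\,DF_X,$$
and we let $n\to\infty$ using \eqref{mu limit}.

\eqref{pwb} Let $u_k\in\M_k,$ $0\leq k\leq n,$ be self-adjoint, and put $V=\sum_{k\leq n}(u_k-\tau(u_k)).$ Since the $x_j$ are independent and mean zero, $\tau(x_jV)$ equals $\tau(x_ju_j)$ for $j\leq n$ and vanishes for $j>n.$ By \eqref{mu product} and Lemma \ref{upper lemma}, applied to the $u_k,$
$$\sum_{k\leq n}\tau(x_ku_k)=\tau(SV)\leq\int_0^1\mu(S)\mu(V)\leq10\int_0^1\mu(S)\cdot DF_U.$$
Lemma \ref{dual lemma} with $g=10\mu(S)$ gives $F_{X_n}\leq160\,C^2\mu(S).$ Let $n\to\infty.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{js thm}] By Subsection \ref{hardy subsection}, the operator $D$ is bounded on $E$ in case \eqref{jsa}, the operator $C$ is bounded on $E$ in case \eqref{jsb}, and both are bounded in case \eqref{jsc}. Theorem \ref{pointwise thm} gives, respectively,
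$$\|S\|_{E(\M)}\leq10\,\|D\|_{E\to E}\|F_X\|_E,\qquad\|F_X\|_E\leq160\,\|C\|_{E\to E}^2\|S\|_{E(\M)}.$$
All three assertions now follow from \eqref{F norm}.
\end{proof}

\section{Khinchine and modular inequalities}\label{kh section}

We first check that Theorem \ref{pointwise thm} holds with $Q$ in place of $S.$ The series $Q^2=\sum_kx_k^2$ is summed in measure.

\begin{lem}\label{square lemma} Let $x_k\in L_1(\M),$ $k\geq0,$ be independent random variables.
\begin{enumerate}[{\rm (i)}]
\item\label{sqa} If $\|X\|_{L_1+L_2}<\infty,$ then $\sum_kx_k^2$ converges and $\mu(Q)\leq10\,DF_X.$
\item\label{sqb} If $\sum_kx_k^2$ converges, then $F_X\leq160\,C^2\mu(Q).$
\end{enumerate}
\end{lem}
\begin{proof} \eqref{sqa} For the splitting in \eqref{summable}, we have $x_k^2=y_k^2+z_k^2.$ The series $\sum_ky_k^2$ converges in $L_1(\M).$ The series $\sum_kz_k^2$ converges in measure, because the supports of the $z_k$ have summable traces. By \eqref{mu limit}, it remains to prove the estimate for finite sequences.

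Return to the notation and normalisation in the proof of Lemma \ref{upper lemma}. As in \eqref{large part}, $\mu(3t,\sum_kz_k^2)=0.$ By \eqref{log bound}, $a\leq\ell,$ so that $y_k^2/\ell\leq|y_k|.$ Thus, by \eqref{small part}, Lemma \ref{exp lemma} applies to the variables $y_k^2/\ell.$ Since $r^2\leq2\varphi(r)$ for $r\geq0,$ we also have $\sum_k\tau(y_k^2)\leq6.$ Hence
$$\mu(4t,Q)^2\leq\mu\Big(t,\sum_ky_k^2\Big)\leq\ell(4+\ell)+6\leq(5\ell)^2.$$

\eqref{sqb} Let $u_k\in\M_k,$ $0\leq k\leq n,$ be self-adjoint, and put $Q_n=(\sum_{k\leq n}x_k^2)^{1/2}.$ Apply \eqref{mu product} in $(M_{n+1}(\M),\tau\otimes{\rm Tr})$ to the row with entries $x_k$ and the column with entries $u_k.$ Using \eqref{sqa} for the $u_k,$ we obtain
$$\sum_{k\leq n}\tau(x_ku_k)\leq\int_0^1\mu(Q_n)\,\mu\Big(\big(\sum_{k\leq n}u_k^2\big)^{\frac12}\Big)\leq10\int_0^1\mu(Q_n)\cdot DF_U.$$
By Lemma \ref{dual lemma}, $F_{X_n}\leq160\,C^2\mu(Q_n)\leq160\,C^2\mu(Q).$ Let $n\to\infty.$
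\end{proof}

\begin{proof}[Proof of Corollary \ref{kh cor}] \eqref{kha} Both $C$ and $D$ are bounded on $E.$ By Theorem \ref{pointwise thm} and Lemma \ref{square lemma}, each of the two norms is equivalent to $\|F_X\|_E.$

\eqref{khb} The assumption on $\Phi$ means that $\Phi(v^{1/p})$ is convex and $\Phi(v^{1/q})$ is concave in $v\geq0.$ Since $\Phi(0)=0,$
$$\Phi(r^{1/p}v)\leq r\Phi(v)\quad(0<r\leq1),\qquad\Phi(r^{1/q}v)\leq r\Phi(v)\quad(r\geq1).$$
In particular, $\Phi(2v)\leq2^q\Phi(v).$ For $g\geq0$ on $(0,1),$ extended by zero, we have
$$(Cg)(t)=\int_0^1g(rt)\,dr,\qquad(Dg)(4t)=\int_1^\infty g(rt)\frac{dr}r.$$
Let $p'=p/(p-1).$ Apply Jensen's inequality with the probability measures $r^{-1/p}dr/p'$ on $(0,1)$ and $r^{-1-1/q}dr/q$ on $(1,\infty),$ respectively, and integrate in $t.$ This gives the familiar modular Hardy inequalities
$$\int_0^1\Phi(Cg)\leq\int_0^1\Phi(p'g),\qquad\int_0^1\Phi(Dg)\leq4\int_0^1\Phi(qg).$$
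By Theorem \ref{pointwise thm} and Lemma \ref{square lemma}, both $\tau(\Phi(|S|))$ and $\tau(\Phi(Q))$ are therefore equivalent to
$$\int_0^1\Phi(F_X)\approx_\Phi\int_0^1\Phi(\mu(t,X))\,dt+\Phi(\|X\|_{L_1+L_2}).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede, A. Winter, {\it Strong converse for identification via quantum channels}, IEEE Trans. Inform. Theory {\bf 48} (2002), 569--579.

\bibitem{AS} S. Astashkin, F. Sukochev, {\it Series of independent random variables in rearrangement invariant spaces: an operator approach}, Israel J. Math. {\bf 145} (2005), 125--156.

\bibitem{ASZ} S. Astashkin, F. Sukochev, D. Zanin, {\it Disjointification inequalities in symmetric quasi-Banach spaces and their applications}, Pacific J. Math. {\bf 270} (2014), 257--285.

\bibitem{BS} C. Bennett, R. Sharpley, {\it Interpolation of operators}, Academic Press, Boston, 1988.

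\bibitem{CR} L. Cadilhac, \'E. Ricard, {\it Sums of free variables in fully symmetric spaces}, arXiv:1911.06180.

\bibitem{DDP} P. Dodds, T. Dodds, B. de Pagter, {\it Fully symmetric operator spaces}, Integral Equations Operator Theory {\bf 15} (1992), 942--972.

\bibitem{FK} T. Fack, H. Kosaki, {\it Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. {\bf 123} (1986), 269--300.

\bibitem{HM} P. Hitczenko, S. Montgomery-Smith, {\it Measuring the magnitude of sums of independent random variables}, Ann. Probab. {\bf 29} (2001), 447--466.

\bibitem{JOWZ} Y. Jiao, A. Os\c{e}kowski, L. Wu, Y. Zuo, {\it Best constants in noncommutative Burkholder inequalities}, arXiv:2609.30600.

\bibitem{JSWZ} Y. Jiao, F. Sukochev, L. Wu, D. Zanin, {\it Distributional inequalities for noncommutative martingales}, arXiv:2103.08847.

\bibitem{JSZ} Y. Jiao, F. Sukochev, D. Zanin, {\it Johnson-Schechtman and Khinchine inequalities in noncommutative probability theory}, J. London Math. Soc. (2) {\bf 94} (2016), 113--140; arXiv:1608.07367.

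\bibitem{JSZZ} Y. Jiao, F. Sukochev, D. Zanin, D. Zhou, {\it Johnson-Schechtman inequalities for noncommutative martingales}, J. Funct. Anal. {\bf 272} (2017), 976--1016.

\bibitem{JS} W. Johnson, G. Schechtman, {\it Sums of independent random variables in rearrangement invariant function spaces}, Ann. Probab. {\bf 17} (1989), 789--808.

\bibitem{JX} M. Junge, Q. Xu, {\it Noncommutative Burkholder/Rosenthal inequalities II: applications}, Israel J. Math. {\bf 167} (2008), 227--282.

\bibitem{JZ} M. Junge, Q. Zeng, {\it Noncommutative Bennett and Rosenthal inequalities}, Ann. Probab. {\bf 41} (2013), 4287--4316.

\bibitem{LP} F. Lust-Piquard, {\it In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 303} (1986), 289--292.

\bibitem{R} H. Rosenthal, {\it On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. {\bf 8} (1970), 273--303.

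\bibitem{Ru} M. B. Ruskai, {\it Inequalities for traces on von Neumann algebras}, Comm. Math. Phys. {\bf 26} (1972), 280--289.

\bibitem{SZ} F. Sukochev, D. Zanin, {\it Johnson-Schechtman inequalities in the free probability theory}, J. Funct. Anal. {\bf 263} (2012), 2921--2948.

\end{thebibliography}

\end{document}
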